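\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\la}{\lambda}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Equivariant spectral triples with simple dimension spectrum for $q$-deformed compact Lie groups and their twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a nonabelian compact connected Lie group, let $0<q<1$, and let $G_q^\omega$ be a twist of the $q$-deformation of $G$ by a bicharacter of the weight lattice. We give an explicit Dirac operator on two copies of the $L^2$-space of $G_q^\omega$ which is equivariant under the comultiplication action. The resulting spectral triple is $(\dim G)^+$-summable, non-degenerate and regular. Its dimension spectrum is simple and consists of integers, so the local index formula of Connes and Moscovici applies. Its pairing with a suitable $K$-theory class is $1$. The result covers $U_{\mathbf q}(2)$ for every nonzero complex $\mathbf q$ with $|\mathbf q|\neq1$.
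\end{abstract}

{\bf AMS Subject Classification No.:} 58B34, 58B32, 46L87.

{\bf Keywords.} Compact quantum group, spectral triple, equivariance, dimension spectrum.

\section{Introduction}

In \cite{GS}, Guin and Saurabh constructed an even spectral triple on the quantum group $U_{\mathbf q}(2)$ of \cite{ZZ}, where $\mathbf q=|\mathbf q|e^{\sqrt{-1}\pi\theta}$ and $|\mathbf q|\ne1$. It acts on two copies of the $L^2$-space and is equivariant, $4^+$-summable and non-degenerate. They proved that its $K$-homology class is nonzero if $\theta$ is irrational or $\mathbf q$ is real. The quantum group $U_{\mathbf q}(2)$ belongs to the family $G_q^\omega$ obtained by $q$-deforming a compact connected Lie group $G$ and then twisting along a maximal torus. This article extends their theorem to the whole family, and adds the analytic properties on which the local index formula \cite{CM} rests.

For $SU_q(2)$, equivariant Dirac operators were found in \cite{CP1,DLSSV}, and their dimension spectra and local index formulae were computed in \cite{Con,SDLSV}. Pal and Sundar \cite{PS} obtained regularity and the dimension spectrum for the odd quantum spheres. For $SU_q(n)$ with $n\ge3$, Chakraborty and Pal \cite{CP2} produced equivariant operators with nontrivial sign on several copies of the $L^2$-space, but left their $K$-homology classes undecided. The strongest general result is due to Neshveyev and Tuset \cite{NT1,NT2}. For simply connected semisimple $G$, they obtain an isospectral triple on $G_q$ which is equivariant on both sides and has nonzero class. Toral twists of such triples are accessible through \cite{CL,Yam}. Their operator is defined by a Drinfeld twist, which is not explicit, and this is pointed out in \cite{GS} as an obstacle to a local index formula. We know of no earlier nontrivial equivariant triple on $G_q$, with $G$ simple of rank at least two, whose dimension spectrum has been shown to exist.

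Our result is the following. \emph{For every nonabelian compact connected $G$, every $0<q<1$ and every twist $\omega$, there is an explicit equivariant Dirac operator on two copies of $L^2(G_q^\omega)$, of the parity of $\dim G$, whose spectral triple is $(\dim G)^+$-summable, non-degenerate and regular (Thm.~\ref{triple}), has index pairing $1$ with some $K$-theory class (Thm.~\ref{index}), and has simple dimension spectrum contained in $\{k\in\Z:k\le\dim G\}$ (Thm.~\ref{dimsp}).} As in \cite{GS}, the equivariance is on one side only. We make no claim of isospectrality, and we do not treat $|\mathbf q|=1$.

Sec.~\ref{S2} fixes the conventions. In Sec.~\ref{S3} we prove a uniform estimate for highest weight vectors in tensor products, and deduce that certain matrix units almost commute with the algebra away from the walls of the Weyl chamber. Related estimates were used in rank one in \cite{VV}; in higher rank they were conjectured along rays in \cite{BGN} and verified there in certain cases for $SU(n)$. Sec.~\ref{S4} finds a noncommutative torus in a corner of the algebra, by means of Soibelman's extreme matrix coefficients \cite{KS}. The Dirac operator is defined in Sec.~\ref{S5} by placing a Bott element of the open chamber on the matrix units, and its class is computed in Sec.~\ref{S6}. The ideas of altering the sign on an extreme row of matrix coefficients, and of testing the class on a torus corner, come from \cite{CP1} and \cite{GS}. In Sec.~\ref{S7} we continue the zeta functions, using an approximate difference equation for traces of intertwiners. That equation was suggested by the exact ones of Etingof and Varchenko \cite{EV}, but its proof does not use them.

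Inner products are linear in the second variable. Constants written $C$, or implied by $O(\cdot)$, may depend on $G$, $q$ and other fixed data, but never on the varying weight.

\section{Preliminaries}\label{S2}

\noindent\textbf{Regular spectral triple:} Let $(\cA,\mathscr H,\cD)$ be a spectral triple with $\cD$ invertible. It is \emph{non-degenerate} if only scalars in $\cA$ commute with $\cD$. Put $\delta=[|\cD|,\cdot\,]$. The triple is \emph{regular} if $a$ and $[\cD,a]$ lie in the domain of every $\delta^k$, for all $a\in\cA$. Let $\mathcal B$ be the algebra generated by all $\delta^k(a)$ and $\delta^k([\cD,a])$, the sign of $\cD$, and the grading if there is one. The triple has \emph{simple dimension spectrum} contained in a discrete set $\Sigma$ if, for each $B\in\mathcal B$, the function $\zeta_B(z)=\Tr(B|\cD|^{-z})$ extends meromorphically to $\C$, with at most simple poles, all lying in $\Sigma$.
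\medskip

\noindent\textbf{Equivariant Dirac operator:} A compact quantum group with Haar state $h$ acts on $L^2(h)$ through the unitary corepresentation given by $\Delta$. As in \cite{GS}, an operator on $L^2(h)\otimes\C^2$ is \emph{equivariant} if it commutes with $(\mathrm{id}\otimes f)\Delta\otimes1$ for every functional $f$.
\medskip

\noindent\textbf{Compact quantum group $G_q$:} Let $G$ be a nonabelian compact connected Lie group of rank $r$, with $d$ positive roots, so that $\dim G=r+2d$. Let $P$ be the character lattice of a maximal torus and $\mathfrak t^*=P\otimes\mathbb R$. We write $\alpha_1,\dots,\alpha_s$ for the simple roots, $Q_+$ for the monoid they generate, $P_+$ for the dominant weights, $\rho$ for the half sum of the positive roots, $\mathcal W$ for the Weyl group and $w_0$ for its longest element. Fix an invariant inner product on $\mathfrak t^*$ for which the numbers $(\alpha_i,\alpha_i)/2$ are positive integers. Put
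\[
\la_i=2(\la,\alpha_i)/(\alpha_i,\alpha_i),\qquad \ul=\min_{i\le s}\la_i,\qquad q_i=q^{(\alpha_i,\alpha_i)/2}\le q .
\]
Let $\br\la=|\la|$ for $0\ne\la\in P$, and let $\br0$ be half the least of these numbers.

A \emph{module} is a finite dimensional $P$-graded Hilbert space with operators $E_i$ and $F_i=E_i^*$, of degrees $\pm\alpha_i$, which satisfy the quantum Serre relations and
\[
[E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}} .
\]
Here $K_i$ acts on the weight space $M[\mu]$ by $q_i^{\mu_i/2}$. On a tensor product, $E_i$ acts by $E_i\otimes K_i+K_i^{-1}\otimes E_i$, and $F_i$ acts likewise.

The following facts are standard \cite{Jan,KS,NTb}. Modules are completely reducible. The irreducible ones $V_\la$, $\la\in P_+$, have the classical characters. Let $v_\la$ and $v_\la^-$ be highest and lowest weight unit vectors. The annihilator of $v_\la$ in the algebra generated by the $F_i$ is the left ideal generated by the $F_i^{\la_i+1}$. A nonzero highest weight vector of $U\otimes V_\la$ has a nonzero component in $U\otimes v_\la$. In particular its weight lies in $\la+\wt U$, where $\wt U$ is the set of weights of $U$.

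The Hopf $*$-algebra $\mathcal O(G_q)$ is spanned by the matrix coefficients $u_{\xi,\eta}=\br{\xi,\cdot\,\eta}$ of modules. If $w$ is an intertwiner and $\zeta$ runs over an orthonormal basis, then
\begin{equation}\label{coef}
\begin{gathered}
u_{\xi,\eta}u_{\xi',\eta'}=u_{\xi\otimes\xi',\eta\otimes\eta'},\qquad u_{\xi,w\eta}=u_{w^*\xi,\eta},\\
\Delta u_{\xi,\eta}=\sum_\zeta u_{\xi,\zeta}\otimes u_{\zeta,\eta},\qquad \sum_\zeta u_{\xi,\zeta}u_{\xi,\zeta}^*=\|\xi\|^2 .
\end{gathered}
\end{equation}
For weight vectors $\xi,\eta$, we say that $u_{\xi,\eta}$ has \emph{biweight} $(\wt\xi,\wt\eta)$. The space $H=L^2(h)$ is the orthogonal sum of the spaces $H_\la$ of coefficients of $V_\la$. For weight vectors in $V_\la$,
\begin{equation}\label{schur}
h(u_{x,y}^*u_{x',y'})=\frac{q^{-2(\rho,\wt x)}}{\dim_qV_\la}\br{x',x}\br{y,y'},\qquad \dim_qV_\la=\sum_\mu q^{-2(\rho,\mu)}\dim V_\la[\mu].
\end{equation}
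Put $b_\la=u_{v_\la,v_\la^-}$. The triangular form of the $R$-matrix gives
\begin{equation}\label{qcomm}
b_\la c=q^{(\la,\mu)-(w_0\la,\nu)}\,c\,b_\la\qquad\text{for $c$ of biweight }(\mu,\nu).
\end{equation}

\noindent\textbf{The twist $G_q^\omega$:} Let $\omega:P\times P\to\mathbb T$ be a bicharacter with $\omega(\mu,\mu)=1$ for all $\mu$. The Hopf $*$-algebra $\cA=\mathcal O(G_q^\omega)$ has the same coalgebra structure, involution and Haar state as $\mathcal O(G_q)$. Its product is
\[
a\cdot c=\omega(\mu,\mu')\overline{\omega(\nu,\nu')}\,ac
\]
for $a,c$ of biweights $(\mu,\nu),(\mu',\nu')$. Juxtaposition always denotes the untwisted product. The GNS representations $\pi_0$ of $\mathcal O(G_q)$ and $\pi$ of $\cA$ both act on $H$, and
\begin{equation}\label{twist}
\pi(a)=\pi_0(a)\Omega_{\mu,\nu},
\end{equation}
where the unitary $\Omega_{\mu,\nu}$ multiplies vectors of biweight $(\mu',\nu')$ by $\omega(\mu,\mu')\overline{\omega(\nu,\nu')}$. Let $A=C(G_q^\omega)$ be the norm closure of $\pi(\cA)$.
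\medskip

\noindent\textbf{The case of $U_{\mathbf q}(2)$:} By the classification in \cite{GS0} we may assume $q:=|\mathbf q|<1$. Take $G=U(2)$ and $P=\Z\epsilon_1\oplus\Z\epsilon_2$. Let $(a,b)$ be the first row of the fundamental corepresentation, and let $D$ be the quantum determinant. Their biweights are $(\epsilon_1,\epsilon_1)$, $(\epsilon_1,\epsilon_2)$ and $(\epsilon_1+\epsilon_2,\epsilon_1+\epsilon_2)$. Choose $\omega$ with $\omega(\epsilon_1,\epsilon_2)^2=\mathbf q/q$. The relations of the real case become
\begin{gather*}
b\cdot a=\mathbf q\,a\cdot b,\qquad a^*\cdot b=\mathbf q\,b\cdot a^*,\qquad b\cdot D=\mathbf q^2|\mathbf q|^{-2}D\cdot b,\\
\Delta a=a\otimes a-\bar{\mathbf q}\,b\otimes D\cdot b^*,
\end{gather*}
and the remaining relations and coproducts are unchanged. This is the presentation of $U_{\mathbf q}(2)$ in \cite{ZZ,GS}. The monomial basis of \cite{ZZ} and the faithfulness of the Haar state \cite{GS0} then give $U_{\mathbf q}(2)=G_q^\omega$.

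\section{Action of the matrix coefficients on $L^2(h)$}\label{S3}

Explicit Clebsch--Gordan coefficients are not available in our generality. The next two statements replace them.

\begin{lmma}\label{gap}
For each nonzero $\beta\in Q_+$ there is a constant $C$ such that
\[
\|x\|\le C\sum_iq_i^{\la_i/2}\|E_ix\|\qquad\text{for all }\la\in P_+,\ x\in V_\la[\la-\beta].
\]
\end{lmma}

\begin{proof}
Only the numbers $\la_i$ matter, so we may take $G$ semisimple and simply connected. Let $\mathcal N_\beta$ be the space of noncommutative polynomials in the $F_i$ of degree $-\beta$, with a fixed norm $|\cdot|$. Define seminorms on it by $\|y\|_\la=q^{(\la,\beta)/2}\|yv_\la\|$.

First, $\|y\|_\la\le C|y|$. Indeed, for $x\in V_\la[\la-\gamma]$ we have $\|F_ix\|^2=\|E_ix\|^2+[\la_i-\gamma_i]_{q_i}\|x\|^2$. Also $E_i$ on this space is the adjoint of $F_i$ on $V_\la[\la-\gamma+\alpha_i]$. Induction on the height of $\gamma$ gives $\|F_ix\|\le C_\gamma q_i^{-\la_i/2}\|x\|$, which proves the bound.

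Second, $\|y\|_{\la+\nu}\ge\|y\|_\la$ for $\nu\in P_+$. To see this, realise $v_{\la+\nu}$ as $v_\nu\otimes v_\la$. The component of $y(v_\nu\otimes v_\la)$ in $v_\nu\otimes V_\la$ is $q^{-(\nu,\beta)/2}v_\nu\otimes yv_\la$.

Define $\la^\circ$ by $\la_i^\circ=\min(\la_i,\operatorname{ht}\beta)$. By the description of the annihilator of $v_\la$, the seminorms $\|\cdot\|_\la$ and $\|\cdot\|_{\la^\circ}$ have the same kernel. Only finitely many $\la^\circ$ occur. So we can write $x=yv_\la$ with
\[
|y|\le C\|y\|_{\la^\circ}\le C\|y\|_\la=Cq^{(\la,\beta)/2}\|x\|.
\]
Write $y=\sum_iF_iy_i$ with $|y_i|\le C|y|$. The first bound, applied to the $y_i$, gives
\[
\|x\|^2=\sum_i\br{E_ix,y_iv_\la}\le C\sum_i\|E_ix\|\,q^{-(\la,\beta-\alpha_i)/2}|y|\le C\|x\|\sum_iq_i^{\la_i/2}\|E_ix\|.\qedhere
\]
\end{proof}

Fix $j\le s$. An \emph{$L$-module} is defined like a module, with $E_j$ and $F_j$ omitted. For a module $M$, let $M^L$ be the $L$-submodule generated by the highest weight vectors, and let $t_M$ be the projection onto it. The space $V_\la^L$ is the sum of the $V_\la[\la-\beta]$ for which $\beta$ does not involve $\alpha_j$. It is the irreducible $L$-module of highest weight $\la$. On it we have $E_j=0$ and $\|K_j\|\le q_j^{\la_j/2}$.

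The projections $t_M$ commute with intertwiners. Their product over all $j$ is the projection $p_M$ onto the span of the highest weight vectors.

\begin{ppsn}\label{top}
For each module $U$ and all $\la\in P_+$,
\[
\|t_{U\otimes V_\la}-1\otimes t_{V_\la}\|\le Cq^{\la_j},\qquad \|p_{U\otimes V_\la}-1\otimes p_{V_\la}\|\le Cq^{\ul}.
\]
\end{ppsn}

\begin{proof}
The second estimate follows from the first, and for the first we may assume that $\la_j$ is large. Both projections are $L$-intertwiners. It therefore suffices to compare them on the $L$-highest vectors of a given weight $\nu$. There their ranges are the space $X$ of highest weight vectors of weight $\nu$ in $U\otimes V_\la$, and the space $Y$ of $L$-highest vectors of weight $\nu$ in $U\otimes V_\la^L$. Both vanish unless $\nu\in\la+\wt U$. The map $1\otimes t_{V_\la}$ sends $X$ injectively into $Y$, since it retains the component in $U\otimes v_\la$.

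Let $y\in Y$. Then $E_iy=0$ for $i\neq j$, and $E_jy=(E_j\otimes K_j)y$ has norm at most $Cq_j^{\la_j/2}\|y\|$. Split $U\otimes V_\la$ orthogonally into irreducibles $V_{\nu'}$, where $\nu'\in\la+\wt U$. The components of $y$ with $\nu'=\nu$ lie in $X$. Lemma \ref{gap} applies to the others, with $\beta=\nu'-\nu$ in a fixed finite set. Hence
\[
\operatorname{dist}(y,X)\le Cq_j^{\la_j/2}\|E_jy\|\le Cq^{\la_j}\|y\|.
\]
For large $\la_j$ this forces $\dim Y\le\dim X$, so the dimensions are equal. For subspaces of equal dimension, the one-sided estimate bounds the difference of the projections.
\end{proof}

Let $\Pi_\la$ be the projection onto $H_\la$, with $\Pi_\la=0$ for $\la\notin P_+$. For a function $\sigma$ on $P$, put $\sigma(\Lambda)=\sum_\la\sigma(\la)\Pi_\la$. For $a\in\cA$, put
\[
a^{[\mu]}=\sum_\la\Pi_{\la+\mu}\pi(a)\Pi_\la .
\]
These operators are bounded, only finitely many are nonzero, and their sum is $\pi(a)$.

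Given operators $X_\la$ on $V_\la$, define $\partial(X)u_{x,y}=u_{X_\la x,y}$ on $H_\la$. Such operators are equivariant by \eqref{coef}. By \eqref{schur}, their adjoints have the same form, and $\|\partial(X)\Pi_\la\|=q^{-(\rho,\beta)}\|X_\la\|$ if $X_\la$ has degree $\beta$. We write $p$ also for the projection $\partial(p)$.

Fix $m\ge1$ and put $f=K_1F_1$. For $0\le k<m$ and $\la_1\ge m$, define $S_k$ on $H_\la$ by
\[
S_k=\omega(\alpha_1,\la)^k\,q^{-k(\rho,\alpha_1)}\,\|f^kv_\la\|^{-1}\,\partial(f^kp).
\]
Put $S_k=0$ on $H_\la$ if $\la_1<m$. By \eqref{schur}, $S_l^*S_k=\delta_{kl}\,p$ on $H_\la$ for $\la_1\geq m$. Thus the operators $S_{kl}=S_kS_l^*$ are equivariant matrix units which commute with each $\Pi_\la$.

\begin{ppsn}\label{central}
If $a\in\cA$ and $X$ is one of $S_k$, $S_k^*$, $S_{kl}$, then $\|[X,a^{[\mu]}]\Pi_\la\|\le Cq^{\ul}$.
\end{ppsn}

\begin{proof}
It suffices to estimate $[S_k,\pi(a)]\Pi_\la$ for $a=u_{\xi,\eta}$, where $\xi,\eta$ are weight vectors in a module $U$. Put
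\[
Z=(f^kp)_{U\otimes V_\la}-1\otimes(f^kp)_{V_\la}.
\]
The ranges of $p_{U\otimes V_\la}$ and $1\otimes p_{V_\la}$ involve only spaces $U\otimes V_\la[\la-\beta]$ with $\beta$ in a fixed finite set. On any such space $f$ acts as $1\otimes f+f\otimes K_1^2$. The first term is $O(1)$ by the proof of Lemma \ref{gap}, and the second is $O(q^{\la_1})$. So Propn.~\ref{top} gives $\|Z\|\le Cq^{\ul}$.

Write $Z(\xi\otimes x)=\sum_\zeta\zeta\otimes Z_\zeta x$, using an orthonormal weight basis of $U$. By \eqref{coef}, on $H_\la$ we have
\[
[\partial(f^kp),\pi_0(a)]=\sum_\zeta\pi_0(u_{\zeta,\eta})\,\partial(Z_\zeta).
\]
Each $Z_\zeta$ is homogeneous of a degree independent of $\la$, so this is $O(q^{\ul})$.

Let $\Omega'$ multiply vectors of biweight $(\mu',\nu')$ by $\omega(\alpha_1,\mu')^k$. Since $\partial(f^kp)$ lowers the first weight by $k\alpha_1$, \eqref{twist} gives
\[
[\partial(f^kp)\Omega',\pi(a)]=\omega(\alpha_1,\wt\xi)^k\,[\partial(f^kp),\pi_0(a)]\,\Omega'\,\Omega_{\wt\xi,\wt\eta}.
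\]
Finally,
\[
\|f^kv_\la\|^2=\prod_{n=1}^kq_1^{\la_1-2n}[n]_{q_1}[\la_1-n+1]_{q_1}
\]
equals a positive constant plus $O(q^{\la_1})$. So on $H_\la$, the operator $S_k$ differs by $O(q^{\la_1})$ from a constant multiple of $\partial(f^kp)\Omega'$.
\end{proof}

\section{Fixed points for the action of $bb^*$}\label{S4}

Here we prepare the $K$-theory class used in Sec.~\ref{S6}. We first work in the untwisted algebra $C(G_q)$. By \eqref{coef} and \eqref{qcomm}, the $b_\la$ are commuting normal contractions, and $b_\la b_\nu\in\mathbb T\,b_{\la+\nu}$. Put $b=b_{2\rho}$, and let $\hat b_\la$ be the unit vector $b_\la/\|b_\la\|_2$ of $H_\la$.

\begin{lmma}\label{proj}
The spectrum of $bb^*$ lies in $[0,q^4]\cup\{1\}$. Its spectral projection $e$ at $1$ has the following properties.
\begin{enumerate}
\item[(i)] The operator $e$ kills the orthogonal complement of $b_\la$ in $pH_\la$.
\item[(ii)] $h(e)>0$.
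\item[(iii)] $eb_\la b_\la^*=e$ and $\|(1-e)b_\la\|\le Cq^{\ul}$.
\end{enumerate}
\end{lmma}

\begin{proof}
Let $c=u_{v_\la,y}$, where $y$ has weight $w_0\la+\beta$ and $\beta\ne0$. Applying \eqref{qcomm} to $c$ and $c^*$ gives $bb^*c=q^{4(\rho,\beta)}c\,bb^*$, and $(\rho,\beta)\ge1$. Hence $g(bb^*)c=0$ for each continuous $g$ vanishing on $[0,q^4]$. By the last identity in \eqref{coef}, $1-bb^*$ is a sum of elements $cc^*$ of this kind, with $\la=2\rho$. So $g(bb^*)(1-bb^*)=0$. This proves the assertion on the spectrum, and also (i).

Weight multiplicities are bounded by Kostant's partition function, so
\[
\dim_qV_\la\le q^{-2(\rho,\la)}\prod_{\alpha>0}(1-q^{2(\rho,\alpha)})^{-1}.
\]
By \eqref{schur}, $h((bb^*)^n)=\|b_{2n\rho}\|_2^2$ is bounded below. Letting $n\to\infty$ gives (ii).

If $n$ is large and $n'=\lfloor\ul/2\rfloor$, then $2n\rho-\la$ and $\la-2n'\rho$ are dominant. Thus $(bb^*)^n\le b_\la b_\la^*\le(bb^*)^{n'}$, and (iii) follows.
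\end{proof}

The $eb_\la$ are therefore commuting unitaries of $eC(G_q)e$, multiplicative in $\la$ up to phases. The lattice $P$ has a basis inside $P_+$: complete a primitive regular dominant weight to a basis, and add large multiples of it to the other basis vectors. Using such a basis, and adjusting the phases of the $v_\la^-$, we obtain a homomorphism $\mu\mapsto z^\mu$ from $P$ to the unitary group of $eC(G_q)e$ with $z^\la=eb_\la$ for $\la\in P_+$. The element $z^\mu$ has biweight $(\mu,w_0\mu)$.

Put $\vartheta(\mu,\nu)=\omega(\mu,\nu)\overline{\omega(w_0\mu,w_0\nu)}$. Let $\mathbb A_\vartheta$ be the noncommutative torus generated by unitaries $U_\mu$, $\mu\in P$, with $U_\mu U_\nu=\vartheta(\mu,\nu)U_{\mu+\nu}$. It acts on $\ell^2(P)$ by $\pi'(U_\mu)\delta_\la=\vartheta(\mu,\la)\delta_{\la+\mu}$.

\begin{ppsn}\label{torus}
There are a $*$-homomorphism $\Xi:\mathbb A_\vartheta\to A$ with $\Xi(1)=e$, and an isometry $I:\ell^2(P)\to eH$, such that $\Xi(x)I=I\pi'(x)$ for all $x$, and
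\[
\|I\delta_\la-\hat b_\la\|\le Cq^{\ul}\qquad(\la\in P_+).
\]
\end{ppsn}

\begin{proof}
Since $bb^*$ has biweight $(0,0)$, we have $\pi(bb^*)=\pi_0(bb^*)$, so $e\in A$. The operators $Z_\mu=\pi_0(z^\mu)\Omega_{\mu,w_0\mu}$ satisfy $Z_\mu Z_\nu=\vartheta(\mu,\nu)Z_{\mu+\nu}$, $Z_\mu^*=Z_{-\mu}$ and $Z_0=e$. For $\mu\in P_+$ we have $Z_\mu=e\pi(b_\mu)$. As $P=P_+-P_+$, every $Z_\mu$ lies in $A$. Put $\Xi(U_\mu)=Z_\mu$ and $I\delta_\la=h(e)^{-1/2}z^\la$. These unit vectors have distinct biweights, so they are orthonormal. The intertwining relation is immediate, and the estimate follows from Lemma \ref{proj}(ii) and (iii).
\end{proof}

\section{Equivariant Dirac operator}\label{S5}

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\gamma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and let $\mathbb S$ be the unit sphere of $\mathfrak t^*$.

Suppose first that $r\ge2$. Take an irreducible Clifford module for $\mathfrak t^*$, with $\mathrm{cl}(x)^*=\mathrm{cl}(x)$ and $\mathrm{cl}(x)^2=|x|^2$. Its dimension is $2m$, where $m=2^{\lfloor r/2\rfloor-1}$. Fix $x_0\in\mathbb S$. Identify the module with $\C^m\otimes\C^2$ so that $\mathrm{cl}(x_0)=1\otimes J$ and, for even $r$, the grading is $1\otimes\gamma$. Choose a smooth map $\psi:\mathbb S\to\mathbb S$ of degree one which equals $x_0$ outside a small closed ball contained in the open Weyl chamber. Put $\varphi=\mathrm{cl}\circ\psi$.

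If $r=1$, take $m=1$, and let $\varphi$ be the identity matrix at the dominant point of $\mathbb S$ and $J$ at the other point.

For $\la\in P$, define
\[
\kappa(\la)=\big(\kappa_{kl}(\la)\big)_{0\le k,l<m}=\varphi(\la/|\la|)-1\otimes J\in M_m(M_2(\C))
\]
if $\la_1\ge m$, and $\kappa(\la)=0$ otherwise. The condition $\la_1\geq m$ alters only finitely many values. On $\mathscr H=H\otimes\C^2$, with the representation $\pi\otimes1$, define
\begin{equation}\label{dirac}
\cF=1\otimes J+\sum_{\la,k,l}S_{kl}\Pi_\la\otimes\kappa_{kl}(\la),\qquad \cD=\br\Lambda\cF .
\end{equation}
On the range of $\sum_kS_{kk}\Pi_\la\otimes1$, the operator $\cF$ acts through the self-adjoint unitary $1\otimes J+\kappa(\la)$. On the rest of $H_\la\otimes\C^2$ it acts as $1\otimes J$. So $\cF=\cF^*$ and $\cF^2=1$. The operator $\cD$ is self-adjoint with core $\cA\otimes\C^2$, and $|\cD|=\br\Lambda$. For even $r$ it anticommutes with $1\otimes\gamma$.

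A \emph{symbol} is a function $\sigma$ on $P$ such that, for every $K$,
\[
\sigma(\la)=\sum_{0\le k<K}\sigma_k(\la)+O(|\la|^{-K}),
\]
where $\sigma_k$ is smooth on $\mathfrak t^*\setminus\{0\}$ and homogeneous of degree $-k$. It is \emph{interior} if, for some $c>0$, it vanishes at all but finitely many $\la$ with $\ul<c|\la|$. Symbols form a translation invariant algebra, in which the interior ones form a translation invariant ideal. The entries of $\kappa$ are interior symbols.

Call an operator $X$ \emph{negligible} if $\Pi_{\la+\mu}X\Pi_\la=0$ for $\mu$ outside a finite set and $\|X\Pi_\la\|=O(\br\la^{-K})$ for every $K$. A \emph{word} is a product $\mathbf w=a_1^{[\mu_1]}\cdots a_n^{[\mu_n]}$, possibly empty, and its \emph{shift} is $\sum_i\mu_i$. Let $\Psi$ be the span of the negligible operators and of the operators
\[
\mathbf w\,\sigma(\Lambda),\qquad \mathbf w\,\sigma'(\Lambda)S_{kl},
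\]
where $\sigma$ is a symbol and $\sigma'$ is an interior symbol.

\begin{lmma}\label{calculus}
$\Psi$ is an algebra of bounded operators and is stable under $\delta$. Moreover $\cF$ and all $[\cD,a]$, $a\in\cA$, belong to $M_2(\Psi)$.
\end{lmma}

\begin{proof}
The product of a negligible operator with an element of $\Psi$, in either order, is negligible. For any function $g$ on $P$,
\begin{equation}\label{comm}
\begin{aligned}
g(\Lambda)a^{[\mu]}&=a^{[\mu]}g(\Lambda+\mu),\\
[g(\Lambda)S_{kl},a^{[\mu]}]&=a^{[\mu]}\big(g(\Lambda+\mu)-g(\Lambda)\big)S_{kl}+g(\Lambda)[S_{kl},a^{[\mu]}].
\end{aligned}
\end{equation}
By Propn.~\ref{central}, the last term is negligible if $g$ is an interior symbol or $\br\la$ times one. Since the $S_{kl}$ are matrix units, $\Psi$ is an algebra.

If $g$ agrees outside a finite set with a smooth homogeneous function of degree one, then $g(\cdot+\mu)-g$ is a symbol, by Taylor's formula. Take first $g(\la)=\br\la$. For a word of shift $\mu$ we get $\delta(\mathbf w)=\mathbf w(\br{\Lambda+\mu}-\br\Lambda)\in\Psi$. Also $\delta$ kills $\sigma(\Lambda)$ and $S_{kl}$, and preserves negligibility. Hence $\delta(\Psi)\subseteq\Psi$. Next let $g$ be an entry of $\br\la\kappa(\la)$. Then the difference $g(\cdot+\mu)-g$ is interior, and \eqref{comm} gives $[\cD,a]\in M_2(\Psi)$. The claim for $\cF$ is clear.
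\end{proof}

\begin{thm}\label{triple}
The tuple $(\cA,\mathscr H,\cD)$ is a $(\dim G)^+$-summable, non-degenerate, regular spectral triple, equivariant under the comultiplication action of $G_q^\omega$. If $\dim G$ is even, it is even with grading $1\otimes\gamma$.
\end{thm}

\begin{proof}
All elements of $\Psi$ preserve $\cA\subset H$, so Lemma \ref{calculus} gives bounded commutators and regularity. The operators $S_{kl}$ and $\Pi_\la$ are equivariant, hence so is $\cD$. By Weyl's dimension formula, the number $2\sum_{\br\la\le R}(\dim V_\la)^2$ of eigenvalues of $|\cD|$ up to $R$ lies between positive multiples of $R^{r+2d}$ for large $R$. This gives the compact resolvent and the summability. If $[\cD,a]=0$, then $a$ preserves the lowest eigenspace $\C1\otimes\C^2$ of $\cD^2$. So $a=\pi(a)1$ is a scalar.
\end{proof}

\section{Nontriviality of the $K$-homology class}\label{S6}

This section is devoted to the following statement. Indices of $K$-groups are read modulo $2$.

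\begin{thm}\label{index}
There is $x\in K_r(\mathbb A_\vartheta)$ such that $\br{\Xi_*x,[\cF]}=1$. In particular the class $[\cF]\in K^r(A)$ has infinite order and is not a proper multiple of another class.
\end{thm}

Put $H'=\ell^2(P)\otimes\C^m$, with the representation $\pi'\otimes1$, again written $\pi'$. Functions on $P$ act on $H'$ by multiplication. On $H'\otimes\C^2$ put $\cF'=1\otimes J+\kappa$.

\begin{lmma}\label{flat}
$\cF'$ defines a Fredholm module over $\mathbb A_\vartheta$, and $\br{x,[\cF']}=1$ for some $x\in K_r(\mathbb A_\vartheta)$.
\end{lmma}

\begin{proof}
The function $\kappa(\cdot+\mu)-\kappa$ vanishes at infinity, so the commutators are compact. Let $r\ge2$. Since $\psi$ is homotopic to the identity, $\cF'$ is operator homotopic, up to finite rank, to $\mathrm{cl}(\la/|\la|)$. For $r=1$ it is, up to finite rank, the sum of a degenerate module and the sign of $\la$. In both cases we obtain the class of the flat Dirac operator.

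For $\vartheta=1$, this class pairs to $\pm1$ with the Bott class of a coordinate ball of the ordinary torus. In general, write $\vartheta=e^{\sqrt{-1}B}$ with $B$ a real skew form, and put $\vartheta_t=e^{\sqrt{-1}tB}$. The $\mathbb A_{\vartheta_t}$, $0\le t\le1$, are the fibres of an $r$-fold iterated crossed product of $C[0,1]$ by $\Z$. By the Pimsner--Voiculescu sequence and the five lemma, evaluation at each $t$ is an isomorphism in $K$-theory; compare \cite{Ell}. The fixed operator $\cF'$ defines a Kasparov module from this crossed product to $C[0,1]$. So the range of the index map does not depend on $t$.
\end{proof}

Let $\varepsilon_0,\dots,\varepsilon_{m-1}$ be the standard basis of $\C^m$. Define a partial isometry $\iota:H'\to H$ by
\[
\iota(\delta_\la\otimes\varepsilon_k)=S_k\hat b_\la\qquad\text{if }\la\in P_+\text{ and }\la_1\ge m,
\]
and by zero otherwise. Let $\iota_k:\ell^2(P)\to H$ be its components. Choose interior symbols $\chi,\chi'$ with values in $[0,1]$, vanishing unless $\la\in P_+$ and $\la_1\ge m$, such that $\chi\kappa=\kappa$ and $\chi'\chi=\chi$. We write $\equiv$ for equality modulo compact operators.

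\begin{lmma}\label{transfer}
One has $\Xi(x)\iota\chi\equiv\iota\chi\pi'(x)$ for all $x\in\mathbb A_\vartheta$, and $e(\cF-1\otimes J)\equiv\iota\kappa\iota^*$.
\end{lmma}

\begin{proof}
The function $q^{\ul}$ is summable over the support of an interior symbol. So Propn.~\ref{torus} gives $\iota_0\chi\equiv I\chi$. Since $\chi$ commutes with $\pi'(x)$ modulo compacts, we get $\Xi(x)\iota_0\chi\equiv\iota_0\chi\pi'(x)$. By \eqref{comm}, the operator $\chi'(\Lambda)S_k=\chi'(\Lambda)S_{k0}$ commutes with $A$ modulo compacts. As $\iota_k\chi=\chi'(\Lambda)S_k\iota_0\chi$, the first assertion follows.

Let $g$ be a scalar entry of $\kappa$. By Lemma \ref{proj}(i), $ep\Pi_\la=|e\hat b_\la\rangle\langle\hat b_\la|$. By Propn.~\ref{torus}, $\|e\hat b_\la-\hat b_\la\|\le Cq^{\ul}$. Thus $ep\,g(\Lambda)\equiv\iota_0g\iota_0^*$, and
\[
e\,g(\Lambda)S_{kl}=e\,\chi'(\Lambda)S_k\,p\,g(\Lambda)S_l^*\equiv\chi'(\Lambda)S_k\,ep\,g(\Lambda)S_l^*\equiv\iota_kg\iota_l^*.
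\]
Summing over the entries gives the second assertion.
\end{proof}

\noindent\textbf{Proof of Thm.~\ref{index}:} Put $\cF_1=1\otimes J+\iota\kappa\iota^*$, a self-adjoint unitary on $\mathscr H$. By Lemma \ref{transfer}, $\Xi(x)(\cF-\cF_1)$ is compact for every $x$. So $\cF_1$ represents $\Xi^*[\cF]$.

On $(H\oplus H')\otimes\C^2$ consider the unitaries
\[
R_t=\exp t\begin{pmatrix}0&\iota\chi\\-\chi\iota^*&0\end{pmatrix}\otimes1 .
\]
They commute with $1\otimes J$ and $1\otimes\gamma$. By Lemma \ref{transfer} and its adjoint, they commute with $\Xi\oplus\pi'$ modulo compacts. If $\kappa(\la)\ne0$ and $v\in\delta_\la\otimes\C^m\otimes\C^2$, then $R_{\pi/2}(\iota v,0)=(0,-v)$. Consequently
\[
R_{\pi/2}\big(\cF_1\oplus(1\otimes J)\big)R_{\pi/2}^*=(1\otimes J)\oplus\cF' .
\]
Conjugation by $R_t$ is an operator homotopy between these two sums, and the summands $1\otimes J$ are degenerate. Hence $\Xi^*[\cF]=[\cF']$, and Lemma \ref{flat} finishes the proof.\qed

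\section{The dimension spectrum}\label{S7}

\begin{thm}\label{dimsp}
The spectral triple of Thm.~\ref{triple} has simple dimension spectrum contained in $\{k\in\Z:k\le\dim G\}$. Away from the poles, the functions $\zeta_B$ grow at most polynomially in vertical strips.
\end{thm}

The point is to show that the trace of a word on $H_\la$ is close to a polynomial in each coordinate of $\la$, uniformly in the other coordinates.

For $j\le s$, choose $\varpi_j\in P$ with $(\varpi_j,\alpha_j)>0$ and $(\varpi_j,\alpha_i)=0$ for $i\ne j$. Let $\varpi_{s+1},\dots,\varpi_r$ be a basis of the lattice of weights orthogonal to all roots. Put
\[
\nabla_j\Phi(\la)=\Phi(\la+\varpi_j)-\Phi(\la),\qquad N=|\mathcal W|.
\]

Fix a module $U$ and $j\le s$, and recall the notation $M^L$ and $t_M$ of Sec.~\ref{S3}. For an intertwiner $w:M\to U\otimes M$, let $\tau(w)=(\mathrm{id}\otimes\Tr_M)(w)\in U$, where the trace is the ordinary one. Put
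\[
w^L=(1\otimes t_M)w|_{M^L}\in\Hom_L(M^L,U\otimes M^L).
\]
Suppose that all highest weights $\nu$ of $M$ satisfy $\nu_j\ge n$, with $n$ large. Restriction identifies $\Hom(M,U\otimes M)$ isometrically with $\Hom_L(M^L,(U\otimes M)^L)$. So by Propn.~\ref{top}, the map $w\mapsto w^L$ is a linear bijection, and
\begin{equation}\label{lift}
\|w^L-w|_{M^L}\|\le Cq^n\|w\|,\qquad\|w\|\le2\|w^L\|.
\end{equation}

An $L$-module $Z$ whose highest weights $\nu$ all have $\nu_j$ large is unitarily isomorphic to some $M^L$. We may therefore define $\tau_Z$ on $\Hom_L(Z,U\otimes Z)$ by $\tau_Z(w^L)=\tau(w)$. Every $L$-isomorphism $M_1^L\to M_2^L$, unitary or not, extends to an isomorphism $M_1\to M_2$. Hence $\tau_Z$ is well defined and invariant under $L$-isomorphisms. It is linear and additive over direct sums, and $\|\tau_Z(x)\|\le2\dim M\,\|x\|$.

Let $\C_n$ be the one dimensional $L$-module of weight $n\varpi_j$. We identify $V_\la^L\otimes\C_n$ with $V_{\la+n\varpi_j}^L$.

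\begin{lmma}\label{difference}
Let $\la_j$ be large, and let $x\in\Hom_L(V_\la^L,U\otimes V_\la^L)$ with $\|x\|\le1$. Define intertwiners $w_n:V_{\la+n\varpi_j}\to U\otimes V_{\la+n\varpi_j}$ by $w_n^L=x\otimes1_{\C_n}$. Then
\[
\Big\|\sum_{n=0}^N(-1)^{N-n}\binom Nn\tau(w_n)\Big\|\le C\br\la^dq^{\la_j}.
\]
\end{lmma}

\begin{proof}
\textbf{Step 1.} Fix a module $Y$, and let $\nu\in P_+$ have $\nu_j$ large. We claim that the $L$-intertwiner
\[
\Theta=t_{V_\nu}\otimes1:(V_\nu\otimes Y)^L\longrightarrow V_\nu^L\otimes Y
\]
is invertible, with $\|\Theta^{-1}\|\le C$. The two spaces have the same dimension, by Propn.~\ref{top} and the isomorphism $V_\nu\otimes Y\cong Y\otimes V_\nu$. It remains to bound $\Theta$ below on a highest weight vector $y$.

Write $y=\sum_\beta y_\beta$ with $y_\beta\in V_\nu[\nu-\beta]\otimes Y$. Here $\beta$ lies in a finite set that depends only on $Y$. The equation $E_iy=0$ reads $(E_i\otimes K_i)y_\beta=-(K_i^{-1}\otimes E_i)y_{\beta-\alpha_i}$. Hence
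\[
q_i^{\nu_i/2}\|(E_i\otimes1)y_\beta\|\le C\|y_{\beta-\alpha_i}\|.
\]
Lemma \ref{gap} gives $\|y_\beta\|\le C\sum_i\|y_{\beta-\alpha_i}\|$ for $\beta\neq0$. By induction on the height, $\|y\|\le C\|y_0\|\le C\|\Theta y\|$.

\textbf{Step 2.} Let $w:V_\nu\to U\otimes V_\nu$ be an intertwiner with $\|w\|\le2$, and write $t=t_{V_\nu}$. By Propn.~\ref{top},
\[
(1\otimes t)w(1-t)=(1\otimes t)(1-t_{U\otimes V_\nu})w=O(q^{\nu_j}).
\]
Combining this with \eqref{lift} for $w\otimes1_Y$, we have the following on $(V_\nu\otimes Y)^L$, up to errors $O(q^{\nu_j})$:
\[
(1\otimes\Theta)(w\otimes1)^L\approx(1\otimes t)w\otimes1\approx(1\otimes t)wt\otimes1=(w^L\otimes1)\Theta .
\]
Now $\tau(w\otimes1_Y)=\dim Y\cdot\tau(w)$ and $\dim V_\nu=O(\br\nu^d)$. So Step 1 and the invariance of $\tau_Z$ give
\begin{equation}\label{tensor}
\tau_{V_\nu^L\otimes Y}(w^L\otimes1)=\dim Y\cdot\tau(w)+O(\br\nu^dq^{\nu_j}).
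\end{equation}

\textbf{Step 3.} The coefficients of the polynomial $\prod_{g\in\mathcal W}(X-e^{g\varpi_j})$ lie in $\Z[P]^{\mathcal W}$. So there are modules $Y_n^\pm$ with
\[
\prod_{g\in\mathcal W}(X-e^{g\varpi_j})=\sum_{n=0}^N(\operatorname{ch}Y_n^+-\operatorname{ch}Y_n^-)X^n .
\]
Taking dimensions gives $\dim Y_n^+-\dim Y_n^-=(-1)^{N-n}\binom Nn$. Setting $X=e^{\varpi_j}$ shows that the $L$-modules $\bigoplus_n\C_n\otimes Y_n^+$ and $\bigoplus_n\C_n\otimes Y_n^-$ have the same character, so they are isomorphic. Tensoring such an isomorphism on the left with the identity of $V_\la^L$ intertwines the two maps $x\otimes1$. Therefore
\[
\sum_n\tau_{V_{\la+n\varpi_j}^L\otimes Y_n^+}(w_n^L\otimes1)=\sum_n\tau_{V_{\la+n\varpi_j}^L\otimes Y_n^-}(w_n^L\otimes1).
\]
Applying \eqref{tensor} to each term proves the lemma.
\end{proof}

\begin{ppsn}\label{traces}
Let $\mathbf w$ be a word, and let $\Phi(\la)$ be either $\Tr(\mathbf w\Pi_\la)$ or $\Tr(\mathbf wp\Pi_\la)$. Then $\nabla_j\Phi=0$ for $j>s$, and
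\begin{equation}\label{class}
|\Phi(\la)|\le C\br\la^{2d},\qquad|\nabla_j^{2N}\Phi(\la)|\le C\br\la^{2d}q^{\la_j}\quad(j\le s).
\end{equation}
\end{ppsn}

\begin{proof}
The first bound is clear. By linearity, take $\mathbf w=a_1^{[\mu_1]}\cdots a_k^{[\mu_k]}$ with $a_i=u_{\xi_i,\eta_i}$, where $\xi_i,\eta_i$ are weight vectors of a module $U_i$. Both traces vanish unless the shift and the total biweight are zero. In that case \eqref{twist} shows that the twist multiplies $\mathbf w$ by a constant phase. So we may assume $\omega=1$.

Put $U=U_1\otimes\dots\otimes U_k$, $\xi=\bigotimes_i\xi_i$ and $\eta=\bigotimes_i\eta_i$. Let $\Gamma_i$ be the projection on $U\otimes V_\la$ obtained by tensoring the identity with the isotypic projection of $U_i\otimes\dots\otimes U_k\otimes V_\la$ of type $\la+\mu_i+\dots+\mu_k$. The $\Gamma_i$ commute. Their product $\Gamma(\la)$ is an intertwiner supported on the isotypic component of type $\la$. By \eqref{coef},
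\[
\mathbf w\,u_{x,y}=u_{\xi\otimes x,\,\Gamma(\la)(\eta\otimes y)} .
\]
Thus $\Phi(\la)=T_\la(\Gamma(\la))$, where $T_\la$ is a linear functional on the intertwiners supported on that component.

For an intertwiner $w:V_\la\to U\otimes V_\la$ we have $u_{\xi\otimes x,ww^*(\eta\otimes y)}=u_{w^*(\xi\otimes x),w^*(\eta\otimes y)}$. Taking the trace in each index separately gives, in the two respective cases,
\begin{equation}\label{factor}
T_\la(ww^*)=\br{\xi,\tau(w)}\br{\tau(w),\eta},\qquad T_\la(ww^*)=\br{\xi\otimes v_\la,wv_\la}\br{\tau(w),\eta}.
\end{equation}
The multiplicity of $V_\la$ in $U\otimes V_\la$ is at most $\dim U$, so $\|T_\la\|\le C\br\la^{2d}$. Tensoring $V_\la$ with a one dimensional module changes none of these expressions. Hence $\nabla_j\Phi=0$ for $j>s$.

Fix $j\le s$. We may assume that $\la_j$ is large. Define $\Gamma_i^L$ like $\Gamma_i$, using isotypic projections of $L$-modules. On the range of $1\otimes t_{U_i\otimes\dots\otimes U_k\otimes V_\la}$, the projections $\Gamma_i$ and $\Gamma_i^L$ agree. By Propn.~\ref{top}, the projection onto this range is within $O(q^{\la_j})$ of $1\otimes t_{V_\la}$, which commutes with $\Gamma_i^L$. Replacing the factors one at a time gives
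\begin{equation}\label{path}
\Gamma(\la)\,t_{U\otimes V_\la}=\Gamma_1^L\cdots\Gamma_k^L(1\otimes t_{V_\la})+O(q^{\la_j}).
\end{equation}
The projection on the right equals $\sum_\iota x_\iota x_\iota^*$, for at most $\dim U$ isometric $L$-intertwiners $x_\iota:V_\la^L\to U\otimes V_\la^L$. When $\la$ is replaced by $\la+n\varpi_j$, this projection is merely tensored with $\C_n$.

Define $w_{\iota,n}$ by $w_{\iota,n}^L=x_\iota\otimes1_{\C_n}$. The norm of an intertwiner on $M$ equals the norm of its restriction to $M^L$. So \eqref{lift} and \eqref{path} give
\[
\Gamma(\la+n\varpi_j)=\sum_\iota w_{\iota,n}w_{\iota,n}^*+O(q^{\la_j})\qquad(0\le n\le2N).
\]
By \eqref{factor}, $\Phi(\la+n\varpi_j)$ is, up to $O(\br\la^{2d}q^{\la_j})$, a sum of at most $\dim U$ products of two sequences in $n$. Each sequence is $O(\br\la^d)$. Its $N$-th differences are $O(\br\la^dq^{\la_j})$ by Lemma \ref{difference}, applied at the weights $\la+n\varpi_j$. In the second case of \eqref{factor}, the first sequence is in fact the constant $\br{\xi\otimes v_\la,x_\iota v_\la}$. The Leibniz rule for differences now gives \eqref{class}.
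\end{proof}

\begin{lmma}\label{sum}
Let $\Phi:P_+\to\C$ satisfy the conclusions of Propn.~\ref{traces}, and let $\sigma$ be a symbol. Then $\sum_{\la\in P_+}\Phi(\la)\sigma(\la)\br\la^{-z}$ extends meromorphically to $\C$, with at most simple poles at the integers. Away from the poles it grows at most polynomially in vertical strips.
\end{lmma}

\begin{proof}
The set $P_+$ is a finite disjoint union of sets $\{\la^0+\sum_jn_j\varpi_j:n\in\N^s\times\Z^{r-s}\}$. We work on one of them and regard $\Phi$ as a function on $\N^s$. Put $N'=2N$.

Let $\mathcal E$ be the space of polynomially bounded functions $\Phi$ on $\N^s$ such that, for some $M$ and some $\epsilon<1$, we have $\nabla_j^{N'}\Phi=O((1+|n|)^M\epsilon^{n_j})$ for each $j$. Our function lies in $\mathcal E$. On $\mathcal E$ define
\[
A_j\Phi(n)=(-1)^{N'}\sum_{k\ge0}\binom{k+N'-1}{N'-1}\nabla_j^{N'}\Phi(n_1,\dots,n_j+k,\dots,n_s).
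\]
Then $\nabla_j^{N'}A_j\Phi=\nabla_j^{N'}\Phi$ and $A_j\Phi=O((1+|n|)^M\epsilon^{n_j})$. For $i\ne j$, the geometric mean of the two available bounds gives $\nabla_i^{N'}\nabla_j^{N'}\Phi=O((1+|n|)^M\epsilon^{(n_i+n_j)/2})$. Hence the $A_j$ preserve $\mathcal E$ and commute. Write
\[
\Phi=\sum_{\mathcal J\subseteq\{1,\dots,s\}}\Phi_{\mathcal J},\qquad\Phi_{\mathcal J}=\prod_{j\in\mathcal J}A_j\prod_{j\notin\mathcal J}(1-A_j)\,\Phi .
\]
The function $\Phi_{\mathcal J}$ is killed by $\nabla_j^{N'}$ for $j\notin\mathcal J$, so it is a polynomial in these variables. Up to a polynomial factor, it decays exponentially in each $n_j$ with $j\in\mathcal J$. By interpolation, the coefficients of the polynomial decay exponentially in $(n_j)_{j\in\mathcal J}$.

Let $g$ be a smooth function on $\mathfrak t^*$ supported in a fixed ball. In $\sum\Phi_{\mathcal J}(n)g(t\la)$, apply Taylor's formula to the displacement $t(\la^0+\sum_{j\in\mathcal J}n_j\varpi_j)$. Then apply the Euler--Maclaurin formula in each remaining variable. Adding the results gives, for every $K$ and $0<t\le1$,
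\begin{equation}\label{expansion}
\sum_{\la\in P_+}\Phi(\la)g(t\la)=\sum_{-i_0\le i<K}c_i(g)\,t^i+O\big(t^K\|g\|_{C^{K'}}\big).
\end{equation}
Here $i_0$ is a fixed integer, the $c_i$ are distributions, and $K'$ depends on $K$.

Choose a smooth $\phi$ with compact support in $(0,\br0)$ and $\int\phi(t)\,dt/t=1$. For a homogeneous term $\sigma_k$ of $\sigma$, put $g_z(x)=\sigma_k(x)|x|^{-z}\phi(|x|)$. For $0\neq\la\in P$,
\[
\sigma_k(\la)|\la|^{-z}=\int_0^1t^{z+k}g_z(t\la)\,\frac{dt}t .
\]
For large $\operatorname{Re}z$, multiply by $\Phi(\la)$, sum over $\la$ and insert \eqref{expansion}. The result is $\sum_{i<K}c_i(g_z)/(z+k+i)$ plus a function holomorphic for $\operatorname{Re}z>-k-K$. The family $g_z$ is entire, and its $C^{K'}$-norms grow polynomially in vertical strips. This proves the lemma for each $\sigma_k$. A remainder $O(|\la|^{-K})$ in $\sigma$ contributes a bounded holomorphic function on $\operatorname{Re}z\ge\dim G+1-K$, and $K$ is arbitrary.
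\end{proof}

\noindent\textbf{Proof of Thm.~\ref{dimsp}:} By Lemma \ref{calculus}, $\mathcal B\subseteq M_2(\Psi)$. So it suffices to consider $\Tr(X\br\Lambda^{-z})$ for the operators $X$ that span $\Psi$. A negligible $X$ gives an entire function, bounded in vertical strips. For $X=\mathbf w\sigma(\Lambda)$, apply Propn.~\ref{traces} and Lemma \ref{sum}.

Now let $X=\mathbf w\sigma'(\Lambda)S_{kl}$ with $\sigma'$ interior. By Propn.~\ref{central},
\[
\Tr(\mathbf wS_{kl}\Pi_\la)=\Tr(S_l^*\mathbf wS_k\Pi_\la)=\delta_{kl}\Tr(\mathbf wp\Pi_\la)+O(\br\la^{2d}q^{\ul}).
\]
The error decays rapidly on the support of $\sigma'$, so it contributes an entire function bounded in vertical strips. The main term is covered by Propn.~\ref{traces} and Lemma \ref{sum}. Finally, summability excludes poles with $\operatorname{Re}z>\dim G$.\qed

\begin{crlre}
The local index formula of \cite{CM} holds for $(\cA,\mathscr H,\cD)$. The Chern character is represented by the Connes--Moscovici residue cocycle, and the cyclic cohomology class of this cocycle is nonzero.
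\end{crlre}

\begin{proof}
The theorem of \cite{CM} applies to finitely summable regular triples with discrete dimension spectrum. These hypotheses, and the growth condition on vertical lines, hold by Thms.~\ref{triple} and \ref{dimsp}. The class is nonzero by Thm.~\ref{index}.
\end{proof}

We end with the case considered in \cite{GS}. For $G=U(2)$ we have $r=2$ and $m=1$. Identify $\mathbb S$ with the unit circle in $\C$ so that $x_0=1$. Then $\psi$ winds once around the circle, and it is constant outside an arc contained in the open dominant half plane. Formula \eqref{dirac} becomes $\cD=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$, where on $H_\la$
\[
Tu_{x,y}=\begin{cases}\br\la\,\psi(\la/|\la|)\,u_{x,y}&\text{if }x=v_\la\text{ and }\la\ne0,\\ \br\la\,u_{x,y}&\text{if }x\perp v_\la\text{ or }\la=0.\end{cases}
\]

\begin{crlre}
For every nonzero complex $\mathbf q$ with $|\mathbf q|\ne1$, whatever its argument, $U_{\mathbf q}(2)$ has an even, equivariant, non-degenerate, $4^+$-summable spectral triple on two copies of its $L^2$-space. This triple is regular, has simple dimension spectrum contained in $\{4,3,2,\dots\}$, and pairs to $1$ with a class in $K_0(C(U_{\mathbf q}(2)))$.
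\end{crlre}

\begin{thebibliography}{99}

\bibitem{BGN} S. Bhattacharjee, O. Giselsson, S. Neshveyev, Cartan subproduct systems, arXiv:2512.17690.

\bibitem{CP1} P. S. Chakraborty, A. Pal, Equivariant spectral triples on the quantum $SU(2)$ group, $K$-Theory 28 (2003), 107--126.

\bibitem{CP2} P. S. Chakraborty, A. Pal, Equivariant spectral triples for $SU_q(\ell+1)$ and the odd dimensional quantum spheres, arXiv:math/0503689.

\bibitem{Con} A. Connes, Cyclic cohomology, quantum group symmetries and the local index formula for $SU_q(2)$, J. Inst. Math. Jussieu 3 (2004), 17--68.

\bibitem{CL} A. Connes, G. Landi, Noncommutative manifolds, the instanton algebra and isospectral deformations, Comm. Math. Phys. 221 (2001), 141--159.

\bibitem{CM} A. Connes, H. Moscovici, The local index formula in noncommutative geometry, Geom. Funct. Anal. 5 (1995), 174--243.

\bibitem{DLSSV} L. D\k{a}browski, G. Landi, A. Sitarz, W. van Suijlekom, J. C. V\'arilly, The Dirac operator on $SU_q(2)$, Comm. Math. Phys. 259 (2005), 729--759.

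\bibitem{Ell} G. A. Elliott, On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group, in: Operator algebras and group representations I, Pitman, 1984.

\bibitem{EV} P. Etingof, A. Varchenko, Traces of intertwiners for quantum groups and difference equations I, Duke Math. J. 104 (2000), 391--432.

\bibitem{GS0} S. Guin, B. Saurabh, Representations and classification of the compact quantum groups $U_q(2)$ for complex deformation parameters, arXiv:2102.10619.

\bibitem{GS} S. Guin, B. Saurabh, Equivariant spectral triple for the quantum group $U_q(2)$ for complex deformation parameters, arXiv:2102.11473.

\bibitem{Jan} J. C. Jantzen, Lectures on quantum groups, Amer. Math. Soc., 1996.

\bibitem{KS} L. I. Korogodski, Y. S. Soibelman, Algebras of functions on quantum groups, Part I, Amer. Math. Soc., 1998.

\bibitem{NT1} S. Neshveyev, L. Tuset, The Dirac operator on compact quantum groups, J. Reine Angew. Math. 641 (2010), 1--20.

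\bibitem{NT2} S. Neshveyev, L. Tuset, $K$-homology class of the Dirac operator on a compact quantum group, Doc. Math. 16 (2011), 767--780.

\bibitem{NTb} S. Neshveyev, L. Tuset, Compact quantum groups and their representation categories, Soc. Math. France, 2013.

\bibitem{PS} A. Pal, S. Sundar, Regularity and dimension spectrum of the equivariant spectral triple for the odd dimensional quantum spheres, arXiv:0811.3810.

\bibitem{SDLSV} W. van Suijlekom, L. D\k{a}browski, G. Landi, A. Sitarz, J. C. V\'arilly, The local index formula for $SU_q(2)$, $K$-Theory 35 (2005), 375--394.

\bibitem{VV} S. Vaes, R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, Duke Math. J. 140 (2007), 35--84.

\bibitem{Yam} M. Yamashita, Connes--Landi deformation of spectral triples, arXiv:1006.4420.

\bibitem{ZZ} X. Zhang, E. Y. Zhao, The compact quantum group $U_q(2)$ (I), Linear Algebra Appl. 408 (2005), 244--258.

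\end{thebibliography}

\end{document}
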